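\documentclass[reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}

\title[Binding thresholds and closed shells]{Binding thresholds and closed shells for a fermionic model with concave nonlinearity}
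\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gontier, Lahbabi and Rota Nodari found a fermionic model in which two particles bind at a coupling where one particle does not. They conjectured that the binding threshold decreases strictly with the particle number $N$. We prove that, under their hypotheses, it decreases strictly between $N$ and $2N$ for every $N$. We then show that the conjecture is false in every large dimension $d$, for all admissible exponents: the threshold decreases at each step from a fixed $N$ up to $N=d+1$, and it is constant from $N=d+2$ up to $(1+c)d$. The same happens at each higher shell. The finite-rank Lieb--Thirring constants have the same plateaus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The model and main results}

The purpose of this paper is to find out for which $N$ a system of $N$ fermions can be bound while no smaller system is. We work with the model of Gontier, Lahbabi and Rota Nodari~\cite{GLR}. Throughout, $d\ge3$ and
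\begin{equation}\label{eq:exponents}
\boxed{1<r<\frac{d+2}{d}<q.}
\end{equation}
Let $F_1$ be the concave $C^2$ function equal to $-t^q$ on $[0,1]$ and to $-\mathfrak a+\mathfrak b t-\mathfrak c t^r$ on $[1,\infty)$, where $\mathfrak a=\frac{(q-1)(q-r)}{r}$, $\mathfrak b=\frac{q(q-r)}{r-1}$ and $\mathfrak c=\frac{q(q-1)}{r(r-1)}$. Put $F_\alpha(t)=\alpha^qF_1(t/\alpha)$. The ground state energy of $\lambda$ fermions is
\[
\boxed{I_\alpha(\lambda):=\inf\Big\{\Tr(-\Delta\gamma)+\int_{\R^d}F_\alpha(\rho_\gamma),\quad 0\le\gamma=\gamma^*\le1,\quad \Tr\gamma=\lambda\Big\},}
\]
where $\rho_\gamma$ is the density of the operator $\gamma$ on $L^2(\R^d)$. The binding thresholds
\[
\alpha_c^{(N)}:=\inf\{\alpha>0,\ I_\alpha(N)<0\},\qquad \alpha_c^{(0)}:=\infty,
\]
form a non-increasing sequence, whose limit $\alpha_c^{(\infty)}$ is positive~\cite[Theorem 4.4]{GLR}.

We call an integer $N$ \emph{Borromean} if, for some $\alpha$, the problem $I_\alpha(N)$ has a minimizer and $I_\alpha(\lambda)$ has none for $0<\lambda\le N-1$. This is equivalent to $\alpha_c^{(N)}<\alpha_c^{(N-1)}$, see Proposition~\ref{prop:existence}. The main fermionic result of~\cite{GLR} is that $N=2$ is Borromean when $q<2$. Conjecture~4.6 of that paper states that, when $q<2$,
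\begin{equation}\label{eq:conjecture}
\alpha_c^{(1)}>\alpha_c^{(2)}>\alpha_c^{(3)}>\cdots>\alpha_c^{(\infty)}.
\end{equation}
Even the inequality $\alpha_c^{(2)}>\alpha_c^{(\infty)}$ is left open there. We first prove that infinitely many of the inequalities in~\eqref{eq:conjecture} are true.

\begin{theorem}[Doubling]\label{th:doubling}
Let $d\ge3$ and $q<2$. Then $\alpha_c^{(2N)}<\alpha_c^{(N)}$ for all $N\ge1$. In particular, $\alpha_c^{(N)}>\alpha_c^{(\infty)}$, and every interval $(N,2N]$ contains a Borromean integer.
\end{theorem}

Our main result says that they are not all true. For $k\ge1$, we set
\[
n_k:=\sum_{j=0}^k\binom dj,\qquad N_k:=\binom{d+k+1}{k}.
\]
Thus $n_1=d+1$ and $N_1=d+2$. In general, both numbers are $d^k/k!+O(d^{k-1})$ as $d\to\infty$.

\begin{theorem}[Shell structure]\label{th:shells}
For every $k\ge1$, there are $d_k,C_k,c_k>0$, depending only on $k$, so that the following holds for all $d\ge d_k$ and all exponents satisfying~\eqref{eq:exponents}.
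\begin{enumerate}
\item {\bf (Open shell).} If $C_kd^{k-1}\le N\le n_k$, then $\alpha_c^{(N)}<\alpha_c^{(N-1)}$.
\item {\bf (Closed shell).} If $N_k<N\le(1+c_k)N_k$, then $\alpha_c^{(N)}=\alpha_c^{(N-1)}$.
\end{enumerate}
\end{theorem}

For $k=1$ and large $d$, this gives, with universal constants $C$ and $c$,
\[
\boxed{\alpha_c^{(C)}>\alpha_c^{(C+1)}>\cdots>\alpha_c^{(d+1)}\ge\alpha_c^{(d+2)}=\alpha_c^{(d+3)}=\cdots=\alpha_c^{(\lfloor(1+c)d\rfloor)}.}
\]
So~\eqref{eq:conjecture} fails in every large dimension, whatever the exponents. Theorem~\ref{th:shells} does not assume $q<2$. In large dimension, this hypothesis can also be removed from the two-particle theorem of~\cite{GLR}.

\begin{theorem}[Binding for all $q$]\label{th:two}
There is $d_0$ so that $\alpha_c^{(2)}<\alpha_c^{(1)}$ for all $d\ge d_0$ and all exponents satisfying~\eqref{eq:exponents}. The weaker inequality $\alpha_c^{(d)}<\alpha_c^{(1)}$ holds for all $d\ge10$ and all such exponents.
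\end{theorem}

The closed shell argument also covers the pure power $t^{1+2/d}$, and gives the following.

\begin{corollary}[Finite-rank Lieb--Thirring constants]\label{cor:LT}
Let $K_d^{(N)}$ be the best constant in $\sum_j\int|\nabla\psi_j|^2\ge K\int(\sum_j|\psi_j|^2)^{1+2/d}$, over orthonormal families of at most $N$ functions. If $d\ge d_k$, then $K_d^{(N)}$ is constant on $N_k\le N\le(1+c_k)N_k$.
\end{corollary}

The constants $d_k$, $C_k$ and $c_k$ come from compactness arguments and are not explicit. We do not decide whether~\eqref{eq:conjecture} holds in a given small dimension, such as $d=3$.

\subsection{What is known for orthonormal systems}

Gontier, Lewin and Nazar~\cite{GLN} showed that two distant clusters of fermions attract each other when the nonlinearity is a mass-subcritical power smaller than $2$. With this mechanism, Frank, Gontier and Lewin~\cite{FGL1,FGL2} proved that $K_d^{(2N)}<K_d^{(N)}$ for $d\ge3$. It is also the source of the inequality $\alpha_c^{(2)}<\alpha_c^{(1)}$ in~\cite{GLR}, and of~\cite[Theorem 4.11]{GLR}, which gives minimizers for infinitely many $N$ at a fixed $\alpha>\alpha_c^{(\infty)}$. Theorem~\ref{th:doubling} is one more application of this idea. The additional input is the existence of a minimizer exactly at the threshold.

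Closed shells were used as trial states by Glaser, Grosse and Martin~\cite{GGM}, who found that $d+2$ bound states do better than one in the Cwikel--Lieb--Rozenblum inequality when $d\ge7$. See also~\cite{FGL2} and the numerical study~\cite{Lev}. Trial states only bound the thresholds from above. To get an equality between two thresholds, one has to exclude every competitor, without any symmetry assumption. We are not aware of an earlier result of this kind for $\alpha_c^{(N)}$, or for $K_d^{(N)}$ with $d\ge3$. In dimension one, $K_1^{(N)}$ does not depend on $N$, by the recent theorem of Read and Schulz~\cite{RS}.

\subsection{Idea of the proof in large dimension}

After a stereographic projection, the energy converges as $d\to\infty$ to a logarithmic Sobolev functional on Gauss space. In suitable units, the shells of the limiting mean-field operator are at distance $2$ from each other. For a state of zero energy, the shell which is being filled lies at level $-1$. Another particle therefore lowers the energy as long as this shell has room. Once it is full, the next available level is $+1$, and the particle does not bind.

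The difficulty is to prove that every competitor looks like this. We use two estimates which are uniform in the dimension. The first one finds a bubble in any function whose Sobolev quotient is within a factor $1+K/d$ of the optimum, for arbitrarily large $K$. The second one improves the Hoffmann-Ostenhof inequality for systems with many orbitals. Together they bring us to the regime of small deficit, where the stability theorem of Dolbeault, Esteban, Figalli, Frank and Loss~\cite{DEFFL} applies.

\section{General properties of the thresholds}\label{sec:general}

We write $\theta:=2/d$ and $2^*:=2d/(d-2)$. Let $\cG_d$ be the set of functions $G(t)=t\,g(\log t)$, $G(0)=0$, where $g\in C^2(\R)$ is positive, increasing, convex and log-concave, with $\sup_s\re^{-\theta s}g(s)=1$. Such a $G$ is convex, because $tG''=g'+g''$.

The power $t^{1+\theta}$ is in $\cG_d$. So is $G_*:=-F_1/M_*$, where $M_*:=\max_t|F_1(t)|/t^{1+\theta}$. Indeed, convexity of $g$ can be read on the formula for $F_1$. Moreover,
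\[
M_*(g'+g'')(s)=q(q-1)\exp\big(\min\{(q-1)s,(r-1)s\}\big)
\]
is log-concave, and $g$ is the convolution of $g'+g''$ with the log-concave functions $\re^{-s}\mathbf 1_{s>0}$ and $\mathbf 1_{s>0}$.

For $G\in\cG_d$ and $\lambda>0$, we define
\[
\cE_\beta(\gamma):=\Tr(-\Delta\gamma)-\beta\int_{\R^d}G(\rho_\gamma),\qquad
\beta_\lambda:=\inf_{\substack{0\le\gamma\le1\\0<\Tr\gamma\le\lambda}}\frac{\Tr(-\Delta\gamma)}{\int G(\rho_\gamma)},\qquad\beta_0:=\infty.
\]
By~\cite[Lemmas 2.1 and 2.2]{GLR}, the value $I_\alpha(\lambda)$ is unchanged if one only asks that $\Tr\gamma\le\lambda$, and a unitary dilation turns the energy into $\alpha^\theta\cE_\beta$, with $G=G_*$ and $\beta=M_*\alpha^{q-1-\theta}$. Hence $\beta_N=M_*(\alpha_c^{(N)})^{q-1-\theta}$, and it is enough to compare the numbers $\beta_N$.

We identify $\Psi=(\psi_1,\dots,\psi_m)\in H^1(\R^d,\R^m)$ with $\gamma=\sum_j|\psi_j\rangle\langle\psi_j|$. Then $\rho_\gamma=|\Psi|^2$, and the Pauli condition $\gamma\le1$ reads $\int\Psi\Psi^T\le1$. When $\lambda=N$ is an integer, the infimum of $\cE_\beta$ can be taken over real projectors of rank at most $N$. To see this, replace $\gamma$ by its real part, truncate its spectral decomposition, and use that $\cE_\beta$ is concave in the occupation numbers.

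With $H_\gamma:=-\Delta-\beta G'(\rho_\gamma)$, concavity also gives
\begin{equation}\label{eq:concavity}
\cE_\beta(\gamma')\le\cE_\beta(\gamma)+\Tr\big[H_\gamma(\gamma'-\gamma)\big].
\end{equation}

\begin{lemma}[Removing or adding a particle]\label{lem:addremove}
Let $\gamma$ be a projector of rank at most $N$.
\begin{enumerate}
\item If $\beta<\beta_{N-1}$ and $\cE_\beta(\gamma)<0$, then $\gamma$ has rank $N$ and $H_\gamma$ is negative definite on $\Ran\gamma$.
\item If $\cE_\beta(\gamma)\le0$ and $H_\gamma$ has more than $N$ negative eigenvalues, then $\beta_{N+1}<\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, projectors of rank less than $N$ have non-negative energy. Apply~\eqref{eq:concavity} to $\gamma'=\gamma-|f\rangle\langle f|$, with $f\in\Ran\gamma$ normalized. In the second case, there is a normalized $f\perp\Ran\gamma$ with $\langle f,H_\gamma f\rangle<0$, and we take $\gamma'=\gamma+|f\rangle\langle f|$.
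\end{proof}

\begin{proposition}[Existence down to the threshold]\label{prop:existence}
Let $G=G_*$ and $\beta_N\le\beta<\beta_{N-1}$. Then the infimum of $\cE_\beta$ over $\{0\le\gamma\le1,\ \Tr\gamma\le N\}$ is attained at a real projector of rank $N$. As a consequence, $N$ is Borromean iff $\beta_N<\beta_{N-1}$.
\end{proposition}

\begin{proof}
Let $e\le0$ be the infimum. There is a minimizing sequence of real projectors $\Psi_n$ of rank $N$ with $\|\nabla\Psi_n\|_2^2\le(\beta+o(1))\int G(|\Psi_n|^2)$. We have $G(t)\le C\min(t^r,t^p)$ for some $p\in(1+\theta,2^*/2)$. By the Gagliardo--Nirenberg inequalities, $\|\nabla\Psi_n\|_2$ is bounded from above and away from zero. In particular, $\int|\Psi_n|^{2r}$ stays away from zero. By Lions' lemma~\cite{Lions}, $\Psi_n\rightharpoonup\Psi\ne0$ in $H^1$, up to translations and a subsequence. The Brezis--Lieb lemma~\cite{BL} gives
\[
e=\cE_\beta(\Psi)+\lim_n\cE_\beta(\Psi_n-\Psi).
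\]
If $0\le\gamma\le1$ has rank at most $N$, then $\cE_\beta(\gamma)\ge\int_0^1\cE_\beta(\mathbf 1(\gamma>t))\,\rd t$ by concavity. The integrand is at least $e$, and it is non-negative unless the projector has rank $N$.

Let $A=\int\Psi\Psi^T$ and $a=\|A\|\in(0,1]$. The Gram matrix of $\Psi_n-\Psi$ tends to $1-A$, whose lowest eigenvalue is $1-a$. Applying the last inequality to $(1-o(1))(\Psi_n-\Psi)$, we get $\lim\cE_\beta(\Psi_n-\Psi)\ge(1-a)e$. With $\gamma$ the operator associated with $\Psi$, it follows that
\[
ae\ge\cE_\beta(\gamma)\ge\int_0^a\cE_\beta(\mathbf 1(\gamma>t))\,\rd t.
\]
So one of these non-zero projectors has energy $e$. Its rank is $N$, since $\beta<\beta_{N-1}$.

Finally, if $\beta<\beta_\lambda$, then every state of mass $\lambda$ has positive energy while the infimum is $0$, so there is no minimizer. If $\beta\ge\beta_{N-1}$, the first part applies to the smallest $N'\le N-1$ with $\beta_{N'}\le\beta$. This proves the last statement.
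\end{proof}

Let $S_d=\frac{d(d-2)}4|\Sp^d|^\theta$ be the Sobolev constant. In large dimension, the natural unknowns are the numbers $B_\lambda$ defined by
\begin{equation}\label{eq:defB}
\boxed{\beta_\lambda=S_d\big(\re^{B_\lambda}/\lambda\big)^\theta.}
\end{equation}
We denote by $h_k$ the dimension of the space of spherical harmonics of degree $k$ on $\Sp^{d-1}$. We have $h_1=d$, and $h_k\sim d^k/k!$ as $d\to\infty$.

\begin{lemma}[A priori bounds]\label{lem:upper}
For $G\in\cG_d$, $\lambda>0$ and $k\ge0$, we have
\[
0\le B_1\le B_\lambda\le B_1+d\log\Big(1+\frac{2k}{d-2}\Big)+\log_+\frac{\lambda}{h_k}.
\]
\end{lemma}

\begin{proof}
The inequalities of H\"older and Sobolev give $\beta_1\ge S_d$. By the dilation $\psi(\lambda^{1/d}\cdot)$, the inequality
\begin{equation}\label{eq:boson}
\int|\nabla\psi|^2\ge\beta_1\lambda^{-\theta}\int G(\psi^2),\qquad\|\psi\|_2^2=\lambda,
\end{equation}
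holds for scalar functions and is sharp. Taking $\psi=\sqrt{\rho_\gamma}$ and using the Hoffmann-Ostenhof inequality $\Tr(-\Delta\gamma)\ge\int|\nabla\sqrt{\rho_\gamma}|^2$, we get $B_\lambda\ge B_1$.

For the upper bound, we may assume $\lambda\le h_k$, since $\beta_\lambda$ is non-increasing. By rearrangement, \eqref{eq:boson} is sharp among radial functions. For a radial $\psi$, let $\Psi=h_k^{-1/2}\psi\,(Y_j(x/|x|))_{j\le h_k}$, where the $Y_j$ are real spherical harmonics of degree $k$, orthonormal for the uniform probability measure. Then $|\Psi|=|\psi|$ and $\int\Psi\Psi^T=\lambda/h_k\le1$. By Hardy's inequality,
\[
\int|\nabla\Psi|^2=\int|\nabla\psi|^2+k(k+d-2)\int\frac{\psi^2}{|x|^2}\le\Big(1+\frac{2k}{d-2}\Big)^2\int|\nabla\psi|^2.\qedhere
\]
\end{proof}

\section{The case $q<2$}

\begin{proof}[Proof of Theorem~\ref{th:doubling}]
Replacing $N$ by the smallest integer with the same threshold, we may assume that $\beta:=\beta_N<\beta_{N-1}$. Proposition~\ref{prop:existence} gives a minimizing projector $\gamma$ of rank $N$, with zero energy. By~\eqref{eq:concavity}, it also minimizes $\gamma'\mapsto\Tr(H_\gamma\gamma')$. So its range is spanned by orthonormal eigenfunctions $\Psi=(\psi_1,\dots,\psi_N)$ of $H_\gamma$, one of which is the ground state $\psi_1>0$. All the corresponding eigenvalues are negative. Indeed, $G_*$ is strictly convex, so $0\le\cE_\beta(\gamma-|\psi_j\rangle\langle\psi_j|)<-\langle\psi_j,H_\gamma\psi_j\rangle$.

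Since $G_*'(t)\le Ct^{r-1}$, standard elliptic theory shows that $\Psi$ is bounded and decays exponentially. On the other hand, $(-\Delta+\mu)\psi_1\ge0$ for some $\mu>0$, so $\psi_1\ge c\,\re^{-C|x|}$ by comparison. Hence
\[
\kappa:=\sup\{a,\ \re^{a|x|}|\Psi|\in L^\infty\}\in(0,\infty).
\]
Fix a small $\eta>0$. As $|\Delta\Psi|\le C|\Psi|$, we have $|\Psi|+|\nabla\Psi|+|\Delta\Psi|\le C\re^{-(\kappa-\eta)|x|}$. By definition of $\kappa$, there are points $x_0$, with $R:=|x_0|$ arbitrarily large, at which $|\Psi(x_0)|\ge\re^{-(\kappa+\eta)R}$.

Let $\Psi'(x):=\Psi(2x_0-x)$, with operator $\gamma'$, and let $\rho$ and $\rho'$ be the two densities. Then
\[
\int(|\Psi|+|\Delta\Psi|)\,|\Psi'|\le C\eps,\qquad\eps:=\re^{-2(\kappa-2\eta)R}.
\]
Let $\Gamma$ be the Gram matrix of the $2N$ functions $(\Psi,\Psi')$, and let $\widetilde\gamma$ be the projector on their span. In terms of these functions, $\widetilde\gamma-\gamma-\gamma'$ has the coefficient matrix $\Gamma^{-1}-1$. Its diagonal blocks are $O(\eps^2)$, and its off-diagonal blocks are $O(\eps)$. So the kinetic energy of this difference and the $L^1$ norm of its density are $O(\eps^2)$. As $G_*$ is locally Lipschitz, we obtain
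\[
\cE_\beta(\widetilde\gamma)=-\beta\int\big[G_*(\rho+\rho')-G_*(\rho)-G_*(\rho')\big]+O(\eps^2).
\]
The integrand is non-negative by convexity. On a ball of radius $c\,\re^{-2\eta R}$ around $x_0$, both $\rho$ and $\rho'$ lie between $\frac14\re^{-2(\kappa+\eta)R}$ and $\frac12$. Since $G_*(t)=t^q/M_*$ for $t\le1$, this gives
\[
\cE_\beta(\widetilde\gamma)\le-c\,\re^{-2d\eta R-2q(\kappa+\eta)R}+C\re^{-4(\kappa-2\eta)R}.
\]
Because $q<2$, this is negative for $\eta$ small and $R$ large. So $\beta_{2N}<\beta_N$.
\end{proof}

\section{The problem in large dimension}

From now on, we consider sequences of dimensions $d\to\infty$ and of nonlinearities $G\in\cG_d$. We omit the index of the sequence, and we pass to subsequences freely. Limits and $o(1)$ terms refer to this sequence, with all truncation parameters kept fixed.

\subsection{Reformulation on the sphere}

We write $g(s)=\re^{\theta(s-\Omega(s))}$. The function $\Omega$ is convex, and $\inf\Omega=0$. By convexity of $g$,
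\begin{equation}\label{eq:gprime}
0\le g'(s)=\theta(1-\Omega'(s))\,g(s)\le\theta\,g(s+1/\theta)\le\re\,\theta\,\re^{\theta s}.
\end{equation}
The inequality $g''\ge0$ reads $\Omega''\le\theta(1-\Omega')^2$. On the interval $\{\Omega\le d/2\}$, we therefore have $0\le\Omega''\le\re^4\theta$, and then $|\Omega'|^2\le2\re^4\theta\,\Omega$ because $\Omega\ge0$. This leaves two possibilities for a sequence of real numbers $s_0$. If $\Omega(s_0)\to\infty$, then $\Omega(s_0+\sqrt d\,z)\to\infty$ locally uniformly in $z$. If $\Omega(s_0)$ is bounded, then, locally uniformly along a subsequence,
\begin{equation}\label{eq:U}
\Omega(s_0+\sqrt d\,z)\to U(z),\quad\Omega'(s_0+\sqrt d\,z)\to0,\qquad\text{with}\quad U\ge0,\quad0\le U''\le2\re^4.
\end{equation}

Let $\sigma$ be the uniform probability measure on $\Sp^d$. Let $x\mapsto\omega=(\omega_0,\dots,\omega_d)$ be the inverse stereographic projection, oriented so that $J:=2/(1+|x|^2)=1+\omega_0$. Given a reference mass $L$, a center $a$ and a length $\ell$, we associate with $\Psi$ the function $\Phi$ on $\Sp^d$ defined by
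\begin{equation}\label{eq:transfer}
\Psi(a+\ell x)=\re^{s_0/2}J^{\frac{d-2}2}\Phi(\omega),\qquad\re^{s_0}:=\frac{L}{\ell^d|\Sp^d|}.
\end{equation}
Then $\int\Psi\Psi^T=L\int\Phi\Phi^TJ^{-2}\rd\sigma$. The mass of $\Psi$ is $L\,m(\Phi)$, where $m(\Phi):=\int|\Phi|^2J^{-2}\rd\sigma$. The kinetic energy is $L\ell^{-2}\int(|\nabla\Phi|^2+\frac{d(d-2)}4|\Phi|^2)\rd\sigma$, and the Sobolev inequality becomes
\begin{equation}\label{eq:Sobolev}
\frac4{d(d-2)}\|\nabla\Phi\|_2^2+\|\Phi\|_2^2\ge\|\Phi\|_{2^*}^2.
\end{equation}
We write $\beta=S_d(\re^B/L)^\theta$ and $\log_dt:=(t^\theta-1)/\theta$. Note that $\log_dt\ge\max(\log t,-d/2)$, and that $\log_dt\le t^\theta\log t$. A direct computation shows that $\cE_\beta(\Psi)=\frac{d-2}2L\ell^{-2}\,\cH_B(\Phi)$, with
\begin{equation}\label{eq:H}
\boxed{\cH_B(\Phi):=\frac2{d-2}\int_{\Sp^d}|\nabla\Phi|^2\rd\sigma-\int_{\Sp^d}|\Phi|^2\,W(\omega,|\Phi|)\,\rd\sigma,}
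\end{equation}
where
\[
W(\omega,t):=\log_d\big(\re^{B-\Omega(s)}t^2J^{-2}\big),\qquad s:=s_0+(d-2)\log J+2\log t.
\]
For $t=|\Phi|$, the number $s$ is the logarithm of the density. The inequality~\eqref{eq:boson} and the definition~\eqref{eq:defB} become
\begin{align}
\cH_B(u)&\ge0&&\text{if $u$ is scalar and }B\le B_1-\log m(u),\label{eq:pos1}\\
\cH_B(\Phi)&\ge0&&\text{if }\textstyle L\int\Phi\Phi^TJ^{-2}\rd\sigma\le1,\ \ m(\Phi)\le m\ \text{ and }\ B\le B_{mL}-\log m.\label{eq:pos2}
\end{align}

Let $\nu$ be the standard Gaussian measure, in any dimension, and let $\cL=-\Delta+y\cdot\nabla$. We lift $\Phi$ to $\R^{d+1}\ni y=(y_0,y')$ by $\widehat\Phi(y):=\Phi(y/|y|)$. This preserves $L^p$ norms, and $\int|\nabla\widehat\Phi|^2\rd\nu=\frac1{d-1}\int|\nabla\Phi|^2\rd\sigma$. The limiting functional is
\[
\cF(\xi):=\int\Big(2|\nabla\xi|^2+U(y_0)|\xi|^2-|\xi|^2\log|\xi|^2\Big)\rd\nu.
\]

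\begin{lemma}[Gaussian limit]\label{lem:limit}
Assume that $B$ is bounded, that~\eqref{eq:U} holds, and that $|\Phi|\le M$. Then $m(\Phi)=\|\Phi\|_2^2+o(1)$ and
\[
\cH_B(\Phi)\ge\cF(\widehat\Phi)-B\|\Phi\|_2^2+o(1).
\]
If $\Phi=\xi(\sqrt d\,\omega)$, where $\xi$ is a fixed $C_c^\infty$ function of $y_0$ or of $(y_0,y_1)$, then $\cH_B(\Phi)=\cF(\xi)-B\|\xi\|_{L^2(\nu)}^2+o(1)$.
\end{lemma}

\begin{proof}
We have $J^{-1}\to1$ in every $L^p(\sigma)$, and $\sqrt d/|y|\to1$ in every $W^{1,p}(\nu)$. This gives the claim on $m(\Phi)$. In the second case, it also gives $\widehat\Phi\to\xi$ in $H^1(\nu)$.

Let $\zeta=\sqrt d\,\omega_0$. For $|\zeta|\le R$ and $1/d\le t\le M$, we have $s=s_0+\sqrt d(\zeta+o(1))$. For $|\zeta|\le R$ and $t<1/d$, we have $t^2|W|\le C/d$. Hence
\[
t^2W(\omega,t)=t^2\big(B-U(\zeta)+\log t^2\big)+o(1),
\]
uniformly for $|\zeta|\le R$ and $t\le M$. Finally, $t^2W\le C_MJ^{-2}$ for $t\le M$, and $U$ grows at most quadratically. So the region $|\zeta|>R$ costs an error in the lower bound which vanishes as $R\to\infty$.
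\end{proof}

As a first consequence, $B_1$ is bounded along any sequence. Indeed, take $L=1$, choose $\ell$ so that $\Omega(s_0)\le1$, and fix $\xi\in C_c^\infty(\R)$ with $\|\xi\|_{L^2(\nu)}^2=\frac12$. For a large fixed $B$, we have $\cH_B(\Phi)\to\cF(\xi)-B/2<0$, so $B_1\le B$ by~\eqref{eq:pos1}. We may therefore assume that
\[
B_1\to b\in\R.
\]

We record two more elementary facts. For $M\ge2$, we split a function according to its size,
\[
\Phi^M:=\Phi\min(1,M/|\Phi|),\qquad\Phi_M:=\Phi-\Phi^M.
\]
Writing $\Phi$ in polar form, one sees that $|\nabla\Phi^M|^2+|\nabla\Phi_M|^2\le|\nabla\Phi|^2$. The errors in the potential energy will be controlled by
\[
R_M(w):=\int_{w>M}Mw^{1+2\theta}\log w\,\rd\sigma.
\]

\begin{lemma}[Good levels]\label{lem:levels}
Let $w\ge0$ be bounded in $L^2(\sigma)$. Up to a subsequence, there is an unbounded set $\cM$ of powers of $2$ so that $\limsup_dR_M(w)\to0$ as $M\to\infty$ in $\cM$.
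\end{lemma}

\begin{proof}
For $d\ge16$ and $M=2^j$, we have $R_M(w)\le CM^{2\theta}j\,a_j$, where $a_j:=\int_{w>M}w^2(M/w)^{1/2}\rd\sigma$. Moreover, $\sum_ja_j\le C\|w\|_2^2$. We may assume that each $a_j$ has a limit $\bar a_j$. Then $\sum\bar a_j<\infty$, so $\liminf_jj\,\bar a_j=0$.
\end{proof}

\begin{lemma}[Near equality in H\"older's inequality]\label{lem:holder}
Let $\pi,P\ge0$ satisfy $\int\pi=1$, $\int P\le C$ and $\int\pi^{1-\theta}P^\theta\ge1$. Then, for all sets $X\subset\Sp^d$ and every fixed $t>1$,
\[
\log t\cdot\limsup\int_X\pi\,\rd\sigma\le t\limsup\int_XP\,\rd\sigma+C.
\]
\end{lemma}

\begin{proof}
We use $\pi^{1-\theta}P^\theta\le t^{-\theta}\pi+\theta tP$ on $X$, and $\pi^{1-\theta}P^\theta\le\pi+\theta P$ elsewhere. This gives $\theta^{-1}(1-t^{-\theta})\int_X\pi\le t\int_XP+C$.
\end{proof}

\subsection{Dimension-free estimates}

The next two propositions are the main tools of the paper. Their proofs are independent of the model, and we give them in Appendices~\ref{app:bubble} and~\ref{app:HO}.

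\begin{proposition}[Existence of a bubble]\label{prop:bubble}
For all $K>0$, there is $c>0$ so that the following holds for $d$ large enough. Let $0\le\psi\in H^1(\R^d)$ be non-zero, with $\|\nabla\psi\|_2^2\le\re^{\theta K}S_d\|\psi\|_{2^*}^2$. Then there are $a$ and $\ell$ for which the function $\Phi$ associated with $\psi$ by~\eqref{eq:transfer} satisfies
\[
\sigma\big(\Phi\ge c\|\Phi\|_{2^*}\big)\ge c.
\]
\end{proposition}

\begin{proposition}[Improved Hoffmann-Ostenhof inequality]\label{prop:HO}
Let $k\ge0$ be an integer. Let $\Phi_n:\R^{D_n}\to\R^{m_n}$ be bounded in $L^\infty$ and in $H^1(\nu)$, with $D_n^{k-1}\|\int\Phi_n\Phi_n^T\rd\nu\|_{\rm op}\to0$. Then
\[
\liminf_{n\to\infty}\int\Big(|\nabla\Phi_n|^2-\big|\nabla|\Phi_n|\big|^2-k|\Phi_n|^2\Big)\rd\nu\ge0.
\]
\end{proposition}

We also use~\cite[Corollary 1.2]{DEFFL}. In our normalization, it states that there is a universal $c>0$ so that, for all $D$ and all real $h\in H^1(\R^D,\nu)$,
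\begin{equation}\label{eq:DEFFL}
2\int|\nabla h|^2\rd\nu-\int h^2\log\frac{h^2}{\|h\|_2^2}\,\rd\nu\ge c\inf_{\lambda\in\R,\ \tau\in\R^D}\big\|h-\lambda\re^{\tau\cdot y}\big\|_{L^2(\nu)}^2.
\end{equation}

\subsection{The limiting profile}

Fix $k\ge0$. We call \emph{$k$-regime} a sequence $(d,G,L)$ with $d\to\infty$, $G\in\cG_d$ and $L/d^{k-1}\to\infty$.

\begin{proposition}[States of non-positive energy]\label{prop:profile}
In a $k$-regime, let $B\le B_1+2k+o(1)$. Let $\Psi\ne0$ satisfy $\int\Psi\Psi^T\le1$, $\int|\Psi|^2\le L$ and $\cE_\beta(\Psi)\le0$. Then $B\to b+2k$. Moreover, up to a subsequence and a rotation of $\R^d$, one can choose $a$ and $\ell$ so that~\eqref{eq:U} holds, together with the following properties.
\begin{enumerate}
\item The lift of $|\Phi|/J$ converges in $L^2(\nu)$ to $u_*(y)=v(y_0)\re^{\tau y_1-\tau^2}$. Here $\tau\in\R$, $0<v\in C^2(\R)$, $\|v\|_{L^2(\nu)}=1$ and $\cF(v)=b$.
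\item The Hessian of $\log u_*$ is bounded, and $2\cL u_*+(U-\log u_*^2)u_*=b\,u_*$. The measure $\mu:=u_*^2\nu$ is the image of $\nu$ by a $1$-Lipschitz bijection $\Theta$ of $\R^{d+1}$.
\item If $Y\subset\{|\Phi|\le1\}$ and $\sigma(Y)\to0$, then $\frac1d\int_Y\big|\nabla|\Phi|\big|^2\rd\sigma\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Delta_*\in[0,2k]$ be the supremum of $\limsup(B_1+2k-B_L)_+$ over all $k$-regimes. For a sequence as in the statement, $B\ge B_L\ge B_1$. So $B$ is bounded, and we may assume that $B_1+2k-B\to\Delta\ge0$. We prove the proposition, including the claim $\Delta=0$, under the extra hypothesis
\begin{equation}\label{eq:extremal}
\Delta\ge\Delta_*.
\end{equation}
This is enough. Indeed, if $\Delta_*>0$, a diagonal argument gives a $k$-regime with $B_1+2k-B_L\to\Delta_*$. Taking $B=B_L+1/d$ and a state of negative energy, we get a sequence with $\Delta=\Delta_*>0$, a contradiction. So $\Delta_*=0$, and~\eqref{eq:extremal} always holds.

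\medskip
\underline{\bf Choice of the bubble.} By H\"older's inequality, $\|\nabla|\Psi|\|_2^2\le\beta\int|\Psi|^{2+2\theta}\le\re^{\theta B}S_d\|\Psi\|_{2^*}^2$. We choose $a$ and $\ell$ by applying Proposition~\ref{prop:bubble} to $|\Psi|$. For $C$ large, the set
\[
X=\big\{c\le|\Phi|/\|\Phi\|_{2^*}\le C,\quad J\ge\tfrac12\big\}
\]
has measure at least $c/2$. By~\eqref{eq:Sobolev} and $\cH_B(\Phi)\le0$, Lemma~\ref{lem:holder} applies to $\pi=(|\Phi|/\|\Phi\|_{2^*})^{2^*}$ and $P=\re^B|\Phi|^2J^{-2}$. Since $\int_X\pi$ stays away from zero, so does $\int_XP$, and hence so does $\|\Phi\|_{2^*}$. With a new constant $c\in(0,1)$, we obtain
\begin{equation}\label{eq:nonvanishing}
\sigma(|\Phi|\ge c)\ge c.
\end{equation}
In particular, $m(\Phi^M)\ge c_0:=c^3/4$ and $m(\Phi_M)\le1-c_0$ for all $M\ge2$.

\medskip
\underline{\bf Removing the large values.} By~\eqref{eq:gprime}, we have $0\le t\,\partial_tW\le C(t/J)^{2\theta}$. For $t>M\ge2$, it follows that
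\begin{align*}
&t^2W(t)-M^2W(M)-(t-M)^2W(t-M)\\
&\qquad=2M(t-M)W(t)+M^2\big[W(t)-W(M)\big]+(t-M)^2\big[W(t)-W(t-M)\big]\\
&\qquad\le CMt\,(t/J)^{2\theta}\big(1+\log(t/J)\big),
\end{align*}
with $C$ independent of $M$. Hence
\[
\cH_B(\Phi^M)+\cH_B(\Phi_M)\le\cH_B(\Phi)+CR_M(2|\Phi|/J).
\]
The sequence $(d,G,(1-c_0)L)$ is a $k$-regime. By~\eqref{eq:extremal}, we have $B_{(1-c_0)L}\ge B_1+2k-\Delta_*-o(1)\ge B-o(1)$. So~\eqref{eq:pos2}, with $m=1-c_0$, shows that $\cH_B(\Phi_M)\ge0$ eventually. Lemma~\ref{lem:levels} now gives
\begin{equation}\label{eq:truncated}
\limsup\cH_B(\Phi^M)\le\eps_M,\qquad\text{where $\eps_M\to0$ as $M\to\infty$ in $\cM$.}
\end{equation}

Let $u_M:=|\Phi^M|$ and $m_M:=\lim\|u_M\|_2^2\in[c_0,1]$. Since $t^2W\le C_MJ^{-2}$ for $t\le M$, the bound~\eqref{eq:truncated} implies that $\widehat{\Phi^M}$ is bounded in $H^1(\nu)$, and that $\int u_M^2|W(\omega,u_M)|\,\rd\sigma$ is bounded. In view of~\eqref{eq:nonvanishing}, the latter excludes $\Omega(s_0)\to\infty$. So we may assume~\eqref{eq:U}.

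\medskip
\underline{\bf The bubble carries all the mass.} The Pauli condition gives $\int\Phi^M(\Phi^M)^T\rd\sigma\le4/L$. By Proposition~\ref{prop:HO} and~\eqref{eq:truncated},
\[
\cH_B(u_M)+2k\,m_M\le\eps_M+o(1).
\]
Changing $B$ into $B'$ adds $\theta^{-1}(\re^{\theta(B'-B)}-1)(1+\theta W)$ to $W$. With $B'=B_1-\log m(u_M)$, the inequality~\eqref{eq:pos1} therefore gives $\cH_B(u_M)\ge(B'-B)m_M+o(1)$. We deduce that
\[
m_M(\Delta-\log m_M)\le\eps_M.
\]
As $c_0\le m_M\le1$ and $\Delta\ge0$, this proves that $\Delta=0$, and that $m_M\to1$ as $M\to\infty$. By Lemma~\ref{lem:limit}, we also have
\begin{equation}\label{eq:nearmin}
\limsup\cF(\widehat u_M)\le b\,m_M+\eps_M.
\end{equation}

\medskip
\underline{\bf The marginal.} For a function $u$ on $\R^{d+1}$, let $[u](y_0):=\|u(y_0,\cdot)\|_{L^2(\nu)}$. The logarithmic Sobolev inequality in $y'$ and the Cauchy--Schwarz inequality give $\cF([u])\le\cF(u)$. The embedding $H^1(\R,\nu)\subset L^2(\R,\nu)$ is compact, so we may assume that each $[\widehat u_M]$ converges in $L^2(\nu)$. As $M\to\infty$, these limits increase to a function $v\ge0$ of norm one. Letting $M\to\infty$ in $\cM$ slowly with $d$, we get functions $u=\widehat u_{M(d)}$ with
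\[
[u]\to v\ \text{ in }L^2(\nu),\qquad\limsup\cF(u)\le b.
\]

In one variable, with $\phi(z)=(2\pi)^{-1/4}\re^{-z^2/4}v(z)$, we have
\[
\cF(v)=\int_\R\Big(2|\phi'|^2+U\phi^2-\phi^2\log\phi^2-\big(1+\tfrac12\log2\pi\big)\phi^2\Big)\rd z.
\]
Since $\|\phi\|_\infty^2\le2\|\phi\|_2\|\phi'\|_2$, this expression controls $\|\phi'\|_2$ when $\|\phi\|_2$ is bounded. By Fatou's lemma, it is then lower semi-continuous for strong $L^2$ convergence. So $\cF(v)\le b$. On the other hand, \eqref{eq:pos1} and Lemma~\ref{lem:limit} show that $\cF\ge b$ on normalized functions in $C_c^\infty(\R)$. By approximation, this extends to all normalized $\phi\in H^1(\R)$. So $\phi$ is a minimizer, and
\[
2\cL v+(U-\log v^2)v=b\,v.
\]
At a zero of $v$, the derivative would vanish too, and Osgood's uniqueness theorem would give $v\equiv0$. So $v>0$.

Let $w=-\log\phi^2$ and $A=w''-1=-(\log v^2)''$. The equation says that $w''-\frac12|w'|^2+w+U$ is constant. Differentiating, we get
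\[
(A\phi^2)'=-U'\phi^2.
\]
The function $A\phi^2=2|\phi'|^2-2\phi\phi''-\phi^2$ is integrable, by the equation. As $U'$ is non-decreasing, $A\phi^2$ is first non-decreasing and then non-increasing. So it tends to $0$ at $\pm\infty$, and $A\ge0$. In particular $w''\ge1$, and $|U'|\le C|w'|$ near infinity. The formula $A(z)=\re^{w(z)}\int_z^{\pm\infty}U'\re^{-w}$ then shows that $A$ is bounded. Since $w''\ge1$, the increasing map $T$ which sends $\nu$ to $v^2\nu=\re^{-w}\rd z$ is $1$-Lipschitz. This is the one-dimensional case of Caffarelli's contraction theorem~\cite{Caf}.

\medskip
\underline{\bf The full profile.} Write $u=v(y_0)h$ and $\widetilde h(y)=h(T(y_0),y')$. The equation for $v$ and the bound $T'\le1$ give
\[
\cF(u)-b\|u\|_2^2=\int\big(2|\nabla h|^2-h^2\log h^2\big)v^2\,\rd\nu\ge\int\big(2|\nabla\widetilde h|^2-\widetilde h^2\log\widetilde h^2\big)\rd\nu.
\]
The left side is at most $o(1)$, and $\|\widetilde h\|_2\to1$. By~\eqref{eq:DEFFL}, $\widetilde h-\re^{\tau\cdot y-|\tau|^2}\to0$ in $L^2(\nu)$, for some vectors $\tau=(\tau_0,\tau')$. Since $[u]\to v$, we have $[\widetilde h]\to1$, so $\tau_0\to0$. By~\eqref{eq:nonvanishing}, $c^2\le\int u\,\rd\nu\le\re^{-|\tau'|^2/2}+o(1)$, so $\tau'$ is bounded. After a rotation and an extraction, we obtain $u\to u_*$, with $u_*$ as in the statement. Point (1) follows, because both $\|u-\widehat u_M\|_2^2$ and $\|(|\Phi|-u_M)/J\|_2^2$ are at most $1-m_M+o(1)$. Point (2) holds with $\Theta(y)=(T(y_0),y_1+2\tau,y_2,\dots,y_d)$.

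For fixed $M$, the functions $\widehat u_M$ converge to $\min(u_*,M)$, strongly in $L^2(\nu)$ and weakly in $H^1(\nu)$. The terms of $\cF$ without derivatives converge. So~\eqref{eq:nearmin} gives
\[
2\limsup\big\|\nabla\big(\widehat u_M-\min(u_*,M)\big)\big\|_2^2\le b\,m_M+\eps_M-\cF(\min(u_*,M)).
\]
The right side tends to $b-\cF(u_*)=0$ as $M\to\infty$ in $\cM$. Since $|\nabla u_*|^2$ is a fixed integrable function, this implies (3).
\end{proof}

\section{The mean-field operator in large dimension}

We keep the setting of Proposition~\ref{prop:profile}, and we denote by $\gamma$ the operator associated with $\Psi$. If $f$ corresponds to $\varphi$ under~\eqref{eq:transfer}, then $\langle f,H_\gamma f\rangle$ is a positive multiple of
\[
\cQ(\varphi):=\frac2{d-2}\int|\nabla\varphi|^2\rd\sigma-\int\varphi^2\log_dP\,\rd\sigma,\qquad P:=\re^{B-\Omega(s)}\big(1+\theta-\theta\Omega'(s)\big)^{1/\theta}\frac{|\Phi|^2}{J^2}.
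\]
Here $s$ is the logarithm of the density, and we used that $G'=g+g'$. By~\eqref{eq:gprime}, $P\le C|\Phi|^2J^{-2}$, so the functions $P$ are uniformly integrable. By~\eqref{eq:U} and Proposition~\ref{prop:profile},
\begin{equation}\label{eq:Vstar}
\log_d\widehat P\longrightarrow V_*:=b+2k+1-U+\log u_*^2\qquad\text{in probability.}
\end{equation}
Let $\cQ_*(\xi):=\int(2|\nabla\xi|^2-V_*\xi^2)\,\rd\nu$ be the limiting form. The equation for $u_*$ gives
\begin{equation}\label{eq:Qstar}
\boxed{\cQ_*(u_*h)=\int\big(2|\nabla h|^2-(2k+1)h^2\big)\rd\mu.}
\end{equation}

\subsection{Closed shells}

\begin{proof}[Proof of Theorem~\ref{th:shells}(2) and of Corollary~\ref{cor:LT}]
We prove the result uniformly over $G\in\cG_d$. The corollary is the case $G(t)=t^{1+\theta}$, for which $\beta_N=K_d^{(N)}$.

If the result fails, there is a sequence with $d\to\infty$, $N>N_k$, $N/N_k\to1$ and $\beta_N<\beta_{N-1}$. Take $\beta\in(\beta_N,\beta_{N-1})$, and a real projector $\gamma$ of rank at most $N$ with negative energy. By Lemma~\ref{lem:addremove}, $\cQ$ is negative definite on a space of dimension $N$. With $L=N$, Lemma~\ref{lem:upper} gives $B\le B_{N-1}+o(1)\le B_1+2k+o(1)$. So Proposition~\ref{prop:profile} applies.

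Let $\cV\subset L^2(\nu)$ be the space of the functions $u_*\cdot(p\circ\Theta^{-1})$, where $p$ is a polynomial of degree at most $k$ on $\R^{d+1}$. Its dimension is $N_k$. Since $\Theta$ is $1$-Lipschitz, \eqref{eq:Qstar} and the Hermite expansion of $h\circ\Theta$ give
\begin{equation}\label{eq:gap}
\cQ_*(\xi)\ge\|\xi\|_2^2-2(k+1)\|\Pi_\cV\xi\|_2^2,
\end{equation}
where $\Pi_\cV$ is the orthogonal projection on $\cV$. As $N>N_k$, there is $\varphi$ with
\[
\cQ(\varphi)<0,\qquad\widehat\varphi\perp\cV,\qquad\|\varphi\|_{2^*}=1.
\]

By~\eqref{eq:Sobolev}, Lemma~\ref{lem:holder} applies to $\pi=|\varphi|^{2^*}$ and $P$. The set $X_M=\{|\varphi|>M\}$ has measure at most $M^{-2}$, so $\limsup\int_{X_M}P\to0$ as $M\to\infty$. The lemma shows that $\eta_M:=\limsup\int_{X_M}\pi$ also tends to $0$. In addition,
\[
\|\varphi_M\|_2^2\le\eta_M+o(1),\qquad\|\varphi^M\|_2^2\ge1-\eta_M+o(1).
\]
The function $(\log_d\widehat P-V_*)_+$ is bounded in $L^2(\nu)$, so it tends to $0$ in $L^1(\nu)$ by~\eqref{eq:Vstar}. Also, $\Pi_\cV\widehat{\varphi^M}=-\Pi_\cV\widehat{\varphi_M}$. Using~\eqref{eq:gap}, we get
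\[
\cQ(\varphi^M)\ge\cQ_*\big(\widehat{\varphi^M}\big)+o(1)\ge1-(2k+3)\eta_M+o(1).
\]
For $M$ large, the inequalities of Sobolev and H\"older give, eventually,
\[
\theta\,\cQ(\varphi_M)\ge\|\varphi_M\|_{2^*}^2\Big(1-\Big(\int_{X_M}P\,\rd\sigma\Big)^\theta\Big)\ge0.
\]
Finally, with $w=\max(|\varphi|,\sqrt P)$, which is bounded in $L^2(\sigma)$,
\[
\cQ(\varphi^M)+\cQ(\varphi_M)-\cQ(\varphi)=2\int M(|\varphi|-M)_+\log_dP\,\rd\sigma\le4R_M(w).
\]
Altogether, $1-(2k+3)\eta_M\le4\limsup R_M(w)$ for all large $M$. This contradicts Lemma~\ref{lem:levels}.
\end{proof}

\subsection{Open shells}

\begin{proof}[Proof of Theorem~\ref{th:shells}(1)]
If the result fails, there is a sequence with $d\to\infty$, $G=G_*$, $N/d^{k-1}\to\infty$, $N\le n_k$ and $\beta_N=\beta_{N-1}$. Let $L=N-1$ and $\beta=\beta_L$. We apply Proposition~\ref{prop:existence} to the smallest integer with threshold $\beta$. It gives a non-zero projector $\gamma$ of rank at most $L$ and of zero energy. By Lemma~\ref{lem:upper}, Proposition~\ref{prop:profile} applies. We show that $H_\gamma$ eventually has at least $n_k$ negative eigenvalues. Since $n_k>L$, Lemma~\ref{lem:addremove} then gives $\beta_N<\beta$, a contradiction.

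Let $\Sigma$ be the unit sphere, for the $L^2(\mu)$ norm, of the space of real multi-affine polynomials of degree at most $k$ in $y_1,\dots,y_d$. This space has dimension $n_k$. Under $\mu$, the variable $y'$ is a standard Gaussian vector with a fixed shift. So, for $p\in\Sigma$, we have $\int|\nabla p|^2\rd\mu\le k$, and $\cQ_*(u_*p)\le-1$ by~\eqref{eq:Qstar}. By hypercontractivity, $p$ and $|\nabla p|$ are bounded in every $L^j(\mu)$ and $L^j(\nu)$, uniformly in $p$ and $d$. We can therefore fix $\Lambda$ and a cutoff $\chi(y_0,y_1)\in C_c^\infty(\R^2)$ so that
\[
\xi_p:=\chi\,u_*\,\Lambda\tanh(p/\Lambda)\quad\text{satisfies}\quad\cQ_*(\xi_p)\le-\tfrac12\qquad\text{for all $d$ and all $p\in\Sigma$.}
\]
Choose $\eta\in(0,1)$ with $u_*\ge2\eta$ on the support of $\chi$, and set
\[
\varphi_p(\omega):=\min\big(1,|\Phi(\omega)|/\eta\big)\,\xi_p(\sqrt d\,\omega).
\]

The limits below are uniform in $p\in\Sigma$. The homogeneous parts of a multi-affine polynomial are orthogonal in $L^2(\nu)$, so they obey the same bounds as $p$. As $\sqrt d/|y|\to1$ in every $W^{1,j}(\nu)$, we get $\xi_p(\sqrt d\,y/|y|)-\xi_p(y)\to0$ in $H^1(\nu)$. The first factor of $\varphi_p$ only matters on $Y=\{|\Phi|<\eta,\ \chi(\sqrt d\,\omega)\ne0\}$, and $\sigma(Y)\to0$ by point (1) of Proposition~\ref{prop:profile}. By point (3), we conclude that $\widehat\varphi_p-\xi_p\to0$ in $H^1(\nu)$.

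Next, $\varphi_p^2(\log_dP)_-$ is uniformly bounded. Indeed, where $\chi(\sqrt d\,\omega)\ne0$, we have $\log_dP\ge2\log|\Phi|-C$ if $1/d\le|\Phi|\le1$. For larger $|\Phi|$, we use that $P$ increases with $|\Phi|$, because $G'$ is increasing. For smaller $|\Phi|$, we use $\log_dP\ge-d/2$. Together with~\eqref{eq:Vstar}, this shows that $\int\widehat\varphi_p^2(V_*-\log_d\widehat P)_+\rd\nu\to0$. Hence, eventually,
\[
\cQ(\varphi_p)\le\cQ_*(\xi_p)+o(1)<0\qquad\text{for all }p\in\Sigma.
\]

Let $f_p\in H^1(\R^d)$ correspond to $\varphi_p$. The map $p\mapsto\mathbf 1(H_\gamma<0)f_p$ is odd and continuous on $\Sigma$, and it does not vanish. By the Borsuk--Ulam theorem, $\mathbf 1(H_\gamma<0)$ has rank at least $n_k$.
\end{proof}

\subsection{Two particles}

\begin{proof}[Proof of Theorem~\ref{th:two}]
Lemma~\ref{lem:upper} with $k=1$ gives $(\beta_d/\beta_1)^{d/2}\le\frac1d(\frac d{d-2})^d$. The right side is decreasing in $d$, and it is less than $1$ for $d=10$. This is the second statement.

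For the first one, assume that $\beta_2=\beta_1$ along a sequence with $d\to\infty$. We apply Proposition~\ref{prop:profile} with $k=0$, $L=1$ and $\beta=\beta_1$, to the minimizer of Proposition~\ref{prop:existence}. This gives $s_0$, $U$ and $v$ with $\cF(v)=b$. We now take $L=2$, and we change $\ell$ so that $s_0$ stays the same. The coupling $\beta_1$ then corresponds to $B=B_1+\log2$.

We need two-particle binding for the logarithmic nonlinearity in one variable. This was proved by tunnelling in~\cite{CGLY}. Here is a direct argument. Define $\xi:\R\to\R^2$ by
\[
(2\pi)^{-1/4}\re^{-z^2/4}\,\xi(z)=2^{-1/2}(4\pi)^{-1/4}\re^{-z^2/8}\,\big(1,z/\sqrt2\big).
\]
Its components have opposite parities, and each has squared norm $\frac12$ in $L^2(\nu)$. With $Z$ a standard Gaussian variable and $j(s)=(1+s)\log(1+s)$, one computes
\[
\int\big(2|\xi'|^2-|\xi|^2\log|\xi|^2\big)\rd\nu=\tfrac12\big(1+3\log2-\E\,j(Z^2)\big).
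\]
The two-point Gauss quadrature for the law of $Z^2$ has nodes $3\mp\sqrt6$ and weights $(3\pm\sqrt6)/6$. Since $j^{(4)}>0$, it gives a lower bound:
\[
\E\,j(Z^2)\ge\tfrac{3+\sqrt6}6\,j(3-\sqrt6)+\tfrac{3-\sqrt6}6\,j(3+\sqrt6)>1.72>1+\log2.
\]
So $\cF\big(v(y_0)\xi(y_1)\big)<b+\log2$. We approximate $v\xi$ by a function in $C_c^\infty(\R^2,\R^2)$ with the same parities in $y_1$, whose components have squared norms less than $\frac12$. For large $d$, the corresponding function $\Phi$ of Lemma~\ref{lem:limit} satisfies the Pauli condition, $m(\Phi)\le1$ and $\cH_B(\Phi)<0$. Hence $\beta_2<\beta_1$, a contradiction.
\end{proof}

\appendix

\section{Functions with bounded Sobolev deficit}\label{app:bubble}

In this appendix we prove Proposition~\ref{prop:bubble}. The constants $c$ and $C$ depend only on $K$.

\subsection{The logarithmic case}

For a probability density $p$ on $\R^d$, the logarithmic Sobolev inequality states that
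\[
\delta(p):=2\int|\nabla\sqrt p|^2-\int p\log p-d-\frac d2\log2\pi\ge0.
\]
We denote by $\nu_a$ the standard Gaussian measure centered at $a$, and also its density.

\begin{lemma}\label{lem:LSI}
Assume that $p$ has compact support, that $\sqrt p\in H^1(\R^d)$, and that $\delta(p)\le K$. Then there is $a\in\R^d$ so that $\nu_a(\{p\ge c\,\nu_a\})\ge c$.
\end{lemma}

\begin{proof}
\underline{\bf A slowly varying center.} Let $X$ have density $p$, and let $\kappa(x):=x+\nabla\log p(x)$. For $p=\nu_a$, this would be the constant $a$. Let $X_t=X+Z_t$, where $(Z_t)$ is an independent Brownian motion. Let $p_t$ be the density of $X_t$, and let $i_t=\int|\nabla p_t|^2/p_t$. We have
\[
\E[\kappa(X)\,|\,X_t]=\kappa_t(X_t),\qquad\kappa_t(x):=x+(1+t)\nabla\log p_t(x).
\]
So the function
\[
e(t):=\E|\kappa(X)-\kappa_t(X_t)|^2=i_0+td-(1+t)^2i_t
\]
is non-decreasing. The entropy $-\int p_t\log p_t$ has derivative $i_t/2$, and it equals $\frac d2\log(2\pi\re t)+o(1)$ as $t\to\infty$. Integrating, we get
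\[
\delta(p)=\frac12\int_0^\infty\frac{e(t)}{(1+t)^2}\,\rd t\ge\frac{e(1)}4.
\]
Up to a change of time, this is the formula for the deficit used by Eldan, Lehec and Shenfeld~\cite{ELS}.

Let $w(x):=\E\,\kappa_1(x+Z_1)$. This map is smooth, and $\nabla w(x)=\E[\kappa_1(x+Z_1)\otimes Z_1]$. By Bessel's inequality,
\[
|w(x)-\kappa(x)|^2+|\nabla w(x)|^2\le\E|\kappa_1(x+Z_1)-\kappa(x)|^2,
\]
where $|\nabla w|$ is the Hilbert--Schmidt norm. Hence
\begin{equation}\label{eq:center}
\int\big(|w-\kappa|^2+|\nabla w|^2\big)\,p\le4K.
\end{equation}

\medskip
\underline{\bf Concentration of the center.} Let $l$ be a smooth real function. For $z\in\R$, set $\chi_z:=(2\pi)^{-1/4}\re^{-(l-z)^2/4}$ and $n(z):=\int\chi_z^2p$. We have $\int\chi_z^2\,\rd z=1$ and $\int|\nabla\chi_z|^2\rd z=|\nabla l|^2/4$. Integrating the inequality $n(z)\,\delta(\chi_z^2p/n(z))\ge0$ in $z$, and using Jensen's inequality, we obtain
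\[
\delta(p)+\frac12\int|\nabla l|^2p+\frac12\log(2\pi\re)\ge-\int_\R n\log n\ge-\log\int_\R n^2.
\]
If $X'$ is an independent copy of $X$, then $\int n^2=(4\pi)^{-1/2}\,\E\,\re^{-(l(X)-l(X'))^2/4}$. We take $l=\vartheta\cdot w$, and we average over a standard Gaussian vector $\vartheta$. By Jensen's inequality and~\eqref{eq:center},
\[
\E\big(1+\tfrac12|w(X)-w(X')|^2\big)^{-1/2}\ge\sqrt{2/\re}\;\re^{-3K}.
\]
So there are $a\in\R^d$ and $R\le C$ such that $|w(X)-a|\le R$ with probability at least $c$.

\medskip
\underline{\bf Localization.} Let $\chi=\min\{1,(R+1-|w-a|)_+\}$ and $u=\chi\sqrt{p/\nu_a}$. Then $c\le\int u^2\rd\nu_a\le1$, and
\[
\sqrt{\nu_a}\,\nabla u=\sqrt p\,\big(\nabla\chi+\tfrac12\chi\,(\kappa-a)\big).
\]
By~\eqref{eq:center}, $\int|\nabla u|^2\rd\nu_a\le C$. The Gaussian logarithmic Sobolev inequality gives $\int u^2\log_+u^2\,\rd\nu_a\le C$. So there is $\Lambda$, depending only on $K$, with $\int_{u^2>\Lambda}u^2\rd\nu_a\le c/4$. It follows that $\nu_a(u^2\ge c/4)\ge c/(2\Lambda)$. This concludes the proof, since $p\ge u^2\nu_a$.
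\end{proof}

\subsection{The critical power}

\begin{proof}[Proof of Proposition~\ref{prop:bubble}]
Up to a constant factor, the map~\eqref{eq:transfer} is an isometry of $L^{2^*}$. By approximation, we may therefore assume that $\psi$ is Lipschitz with compact support. We normalize it by $\|\psi\|_{2^*}=1$. The idea is to cut $\psi$ into layers on which $\log\psi$ varies by $O(\sqrt d)$.

Fix $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\int\chi^2=1$. For $z\in\R$, let $\chi_z:=\chi(d^{-1/2}\log\psi-z)$, and
\[
T_z:=\int|\nabla(\chi_z\psi)|^2,\qquad m_z:=\int\chi_z^2\psi^{2^*},\qquad e_z:=-\int\chi_z^2\log(\chi_z^2)\,\psi^{2^*}\ge0.
\]
We have $\int T_z\rd z=(1+\|\chi'\|_2^2/d)\|\nabla\psi\|_2^2$, $\int m_z\rd z=1$ and $\int e_z\rd z\le C$. So there is $z$ with $m_z>0$ and $T_z/S_d+2\theta e_z\le(1+C\theta)m_z$. In particular,
\begin{equation}\label{eq:layer1}
\log\frac{T_z}{S_dm_z}\le\theta\Big(C-\frac{2e_z}{m_z}\Big).
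\end{equation}

Let $n=\int\chi_z^2\psi^2$, $p=\chi_z^2\psi^2/n$ and $s=2/(d-2)$, so that $m_z/n=\int p\,\psi^{2s}$. On the support of $p$, the function $\log\psi^2$ varies by at most $4\sqrt d$. For large $d$, the function $\psi^{2s}$ therefore varies by a factor at most $2$ there, and $-\int p\log\chi_z^2\le2e_z/m_z$. By Hoeffding's lemma,
\[
\log\frac{m_z}n\le s\int p\log\psi^2+2s^2d\le s\Big(\int p\log p+\log n+\frac{2e_z}{m_z}+C\Big).
\]
Since $s/(1+s)=\theta$, this can be rewritten as
\begin{equation}\label{eq:layer2}
\log\frac{m_z}n\le\theta\Big(\int p\log p+\log m_z+\frac{2e_z}{m_z}+C\Big).
\end{equation}
After a dilation of $\psi$ which preserves its $L^{2^*}$ norm, we may assume that $\int|\nabla\sqrt p|^2=T_z/n=d/4$. By Stirling's formula, $|\Sp^d|\sim\sqrt2\,(2\pi\re/d)^{d/2}$. Adding~\eqref{eq:layer1} and~\eqref{eq:layer2}, we obtain
\[
0\le\delta(p)=-\int p\log p-\frac d2\log(2\pi\re)\le\log m_z+C.
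\]
As $m_z\le1$, this shows that $\delta(p)\le C$ and $m_z\ge c$. Moreover, $\psi^{2^*}\ge\frac12m_zp$. By Lemma~\ref{lem:LSI}, we have $\psi^{2^*}\ge c\,\nu_a$ on a set $X$ with $\nu_a(X)\ge c$. By Chebyshev's inequality, we may also assume that $|x-a|^2=d(1+t)$ with $|t|\le C/\sqrt d$ on $X$.

Take $\ell=\sqrt d$. The measure $\sigma$ corresponds to the density $\varrho(x)=\ell^{-d}|\Sp^d|^{-1}J((x-a)/\ell)^d$ on $\R^d$, and
\[
\frac{\varrho}{\nu_a}=\big(2^{-1/2}+o(1)\big)\exp\Big(\frac{dt}2-d\log\big(1+\tfrac t2\big)\Big)\in[c,C]\qquad\text{on }X.
\]
Since $(\Phi/\|\Phi\|_{2^*})^{2^*}=\psi^{2^*}/\varrho$, the result follows.
\end{proof}

\section{The kinetic energy of many orbitals}\label{app:HO}

In this appendix we prove Proposition~\ref{prop:HO}. We write $\E$ for the integral against $\nu$.

The argument uses the fact that Gaussian polynomials of bounded degree are asymptotically polynomials in independent Gaussian variables, each of which keeps its own degree. This fact is not new: see De and Servedio~\cite{DS}, Herry, Malicet and Poly~\cite{HMP}, and the recent accounts~\cite{Ass,Jon}. We include a proof of the version that we need. The way we use it is modelled on the gap between the ground state energy and the essential spectrum in quantum field theory~\cite{GJ}.

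\subsection{Sequences of Gaussian polynomials}

All limits in $n$ are taken along a fixed free ultrafilter. Let $\mathfrak H$ be the Hilbert space of bounded sequences $f_n\in L^2(\R^{D_n},\nu)$, with scalar product $\lim\E f_ng_n$, modulo null sequences. Let $\cP_j\subset\mathfrak H$ be the closed subspace given by polynomials of degree at most $j$. Let $\cC_j$ be the one given by the $j$-th Wiener chaos $\ker(\cL-j)$. By hypercontractivity, the product and the bilinear map $(f,g)\mapsto\nabla f\cdot\nabla g$ are continuous from $\cP_i\times\cP_j$ to $\cP_{i+j}$. A sequence which is bounded in $H^1(\nu)$ belongs to the closure of $\bigcup_j\cP_j$.

For $j\ge1$, we call $\xi\in\cC_j$ \emph{primitive} if it is orthogonal to all the products $fg$ with $f\in\cC_i$, $g\in\cC_{j-i}$ and $0<i<j$. Such a product differs from its projection on $\cC_j$ by an element of $\cP_{j-1}$. By induction on $j$, polynomials in primitive elements, of total degree at most $j$ in $y$, are therefore dense in $\cP_j$.

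\begin{lemma}\label{lem:primitive}
Let $(\xi_i)$ be an orthonormal family of primitive elements, of degrees $j_i$. Then, in $\mathfrak H$,
\begin{equation}\label{eq:primitive}
\cL\xi_i=j_i\xi_i,\qquad\nabla\xi_i\cdot\nabla\xi_l=j_i\delta_{il}.
\end{equation}
Moreover, the joint moments of the $\xi_i$ converge to those of independent standard Gaussian variables.
\end{lemma}

\begin{proof}
We write elements of the $j$-th chaos as multiple integrals $I_j(A)$ of symmetric tensors. Since $\E[I_j(A)I_i(A')I_{j-i}(A'')]=j!\langle A,A'\otimes A''\rangle$, the tensor $A$ of a primitive element tends to $0$ in operator norm, as a map from tensors of order $i$ to tensors of order $j-i$, for each $0<i<j$. For $l\le j$, the product formula~\cite{NP} gives
\[
\nabla I_j(A)\cdot\nabla I_l(A')=\sum_{i=1}^li\,i!\binom ji\binom li\,I_{j+l-2i}(A\,\widetilde\otimes_iA'),
\]
where $\widetilde\otimes_i$ is the symmetrized contraction of $i$ indices. The norm of this contraction is at most the above operator norm times $\|A'\|$. So only the term $i=j=l$ survives, and~\eqref{eq:primitive} follows.

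For a polynomial $R$, an integration by parts now gives
\[
\lim\E[\xi_iR(\xi)]=j_i^{-1}\lim\E[\nabla\xi_i\cdot\nabla R(\xi)]=\lim\E[\partial_iR(\xi)].
\]
This is the recursion which defines Gaussian moments.
\end{proof}

\subsection{A weighted Poincar\'e inequality}

\begin{lemma}\label{lem:poincare}
Let $k\ge1$. Let $\xi=(\xi_i)$ be a countable orthonormal family of primitive elements. Let $a=(a_n)$, with $0\le a_n\le C$, belong to the closure of the algebra $\R[\xi]$. If $f=(f_n)$ is bounded in $H^1(\nu)$ and orthogonal to $\R[\xi]\cdot\cP_{k-1}$, then
\[
\lim\E\big[a|\nabla f|^2\big]\ge k\lim\E\big[af^2\big].
\]
\end{lemma}

\begin{proof}
We extend $\xi$ to a countable orthonormal family $(\xi,\eta)$ of primitive elements, so that $f$ is in the closure of $\R[\xi,\eta]$. Let $j_i$ be the degree of $\eta_i$. The normalized Hermite polynomial ${\rm He}_{\mathbf m}(\eta)$ belongs to $\cP_{w(\mathbf m)}$, where $w(\mathbf m):=\sum_ij_im_i$. By the orthogonality assumption, $f$ is a limit of finite sums
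\[
P=\sum_{w(\mathbf m)\ge k}P_{\mathbf m}(\xi)\,{\rm He}_{\mathbf m}(\eta),
\]
where the $P_{\mathbf m}$ are polynomials. We fix such a sum, and we define
\[
Q:=\sum_{\mathbf m}\frac{P_{\mathbf m}(\xi)\,{\rm He}_{\mathbf m}(\eta)}{w(\mathbf m)},\qquad h:=\sum_i\frac{\partial Q}{\partial\eta_i}\nabla\eta_i.
\]
Let $\nabla^*$ be the adjoint of $\nabla$ in $L^2(\nu)$. By~\eqref{eq:primitive}, the following identities hold in $\mathfrak H$, for all $R\in\R[\xi]$:
\[
\nabla^*h=P,\qquad h\cdot\nabla R=0,\qquad|h|^2=\sum_ij_i\Big(\frac{\partial Q}{\partial\eta_i}\Big)^2.
\]

Let $\phi$ be a smooth bounded Lipschitz function, equal to the identity on $[0,C]$. An integration by parts gives $\lim\E[\phi(R)\,h\cdot\nabla f]=\lim\E[\phi(R)fP]$. When $R\to a$ in $\mathfrak H$, the function $\phi(R)-a$ is bounded and small in $L^2$, hence small in $L^4$. As $|h|$ is bounded in $L^4$, we obtain
\[
\lim\E[a\,h\cdot\nabla f]=\lim\E[afP].
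\]
Next, we claim that
\[
\lim\E\big[a|h|^2\big]=\sum_{\mathbf m}\frac{\lim\E[aP_{\mathbf m}^2]}{w(\mathbf m)}\le\frac1k\sum_{\mathbf m}\lim\E\big[aP_{\mathbf m}^2\big]=\frac1k\lim\E\big[aP^2\big].
\]
The two equalities hold for $a\in\R[\xi]$ by Lemma~\ref{lem:primitive}, and they extend to the closure. The inequality uses that $a\ge0$. Since $|\nabla f|^2\ge2k\,h\cdot\nabla f-k^2|h|^2$, we conclude that
\[
\lim\E\big[a|\nabla f|^2\big]\ge k\lim\E\big[af^2\big]-k\lim\E\big[a(f-P)^2\big].
\]
It remains to let $P\to f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:HO}]
The case $k=0$ is the pointwise inequality $|\nabla|\Phi_n||\le|\nabla\Phi_n|$. Let $k\ge1$ and $\eps>0$. We set $a_n:=(|\Phi_n|^2-\eps^2)_+$ and $\Xi_n:=\Phi_n/\max(|\Phi_n|,\eps)$. Both are bounded in $L^\infty$ and in $H^1(\nu)$, and
\[
|\nabla\Phi_n|^2-\big|\nabla|\Phi_n|\big|^2\ge a_n|\nabla\Xi_n|^2,\qquad a_n|\Xi_n|^2\ge|\Phi_n|^2-\eps^2.
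\]
So it is enough to prove that $\liminf\E[a_n(|\nabla\Xi_n|^2-k|\Xi_n|^2)]\ge0$. Assume, on the contrary, that this quantity is at most $-2c<0$ along a subsequence.

Choose a countable orthonormal family $\xi$ of primitive elements so that $a$ is in the closure of $\R[\xi]$. Let $R_1,R_2,\dots$ be the monomials in $\xi$, with fixed representatives. Let $\Pi_n$ be the orthogonal projection on the span of the functions $R_{i,n}\,p$, where $i\le i_n$ and $\deg p\le k-1$. Its rank is at most $Ci_nD_n^{k-1}$. Let $\vartheta$ be a standard Gaussian vector in $\R^{m_n}$, and let $f_n=\vartheta\cdot\Xi_n$. Then
\[
\E_\vartheta\|\Pi_nf_n\|_2^2\le Ci_nD_n^{k-1}\,\eps^{-2}\big\|\E[\Phi_n\Phi_n^T]\big\|_{\rm op}\le\delta_n^2,
\]
where $0<\delta_n\to0$ if $i_n\to\infty$ slowly enough. For a small fixed $c'>0$ and for $n$ large, the average over $\vartheta$ of
\[
\E\big[a_n(|\nabla f_n|^2-kf_n^2)\big]+c'\big(\|f_n\|_4^4+\|\nabla f_n\|_2^2\big)+\delta_n^{-1}\|\Pi_nf_n\|_2^2
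\]
is therefore at most $-c$. We fix $\vartheta=\vartheta_n$ for which this expression is at most $-c$. Its first term is at least $-C\|f_n\|_2^2$. So $(f_n)$ is bounded in $H^1(\nu)$, and $\Pi_nf_n\to0$. In particular, $f$ is orthogonal to $\R[\xi]\cdot\cP_{k-1}$. Since the first term is at most $-c$, this contradicts Lemma~\ref{lem:poincare}.
\end{proof}

\end{document}
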